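\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\underline{\sc Step #1}.}

\begin{document}

\title{Universal blow-up profiles for a double nonlocal heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of the singularity for radially nonincreasing solutions to
$$
(\partial_t^\alpha+(-\Delta)^{\beta/2})u=u^p,\qquad x\in\R^N,\;0<t<T,
$$
where $\partial_t^\alpha$ is the Caputo derivative and $p$ is Sobolev subcritical. For $\beta<2$ the solutions are also assumed to increase in time. If $2\alpha>\beta$ there is an explicit profile in the variable $x/\sqrt{T-t}$. If $2\alpha=\beta$ the scale is corrected by the factor $|\log(T-t)|^{1/\beta}$, and the profile is explicit and independent of the datum. If $2\alpha$ is slightly smaller than $\beta$ there is exactly one nonconstant self-similar solution in this class, and it attracts every solution that blows up.

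In particular, for the time-fractional heat equation with $\alpha$ close to one, all smooth nonconstant radially nonincreasing data that blow up produce the same singularity, with final profile $A|x|^{-2/(p-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour, at the blow-up time $T$, of nonnegative solutions to
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
(\partial_t^\alpha+\cL)u=u^p,\qquad& x\in\R^N,\;0<t<T,\\
u(x,0)=u_0(x).
\end{array}\right.
\end{equation}
Here $\cL=(-\Delta)^{\beta/2}$, and $\partial_t^\alpha f=\partial_tI^{1-\alpha}(f-f(0))$, where $I^\alpha$ is convolution in time with $t_+^{\alpha-1}/\Gamma(\alpha)$. Throughout,
$$
N\ge1,\qquad 0<\alpha<1,\qquad 0<\beta\le2,\qquad p>1,\qquad (N-\beta)p<N+\beta.
$$
Solutions are understood in the mild sense,
\begin{equation}\label{duhamel}
u(t)=Z_t*u_0+\int_0^tY_{t-t'}*u^p(t')\,dt',
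\end{equation}
where $(Z_t,Y_t)$ is the fundamental pair of $\cH=\partial_t^\alpha+\cL$, see \cite{FP}. On the datum we impose
\begin{equation}\label{H0}\tag{H0}
u_0\in C^4_b(\R^N)\text{ is nonnegative, radially nonincreasing and not constant},
\end{equation}
and, only when $\beta<2$,
\begin{equation}\label{H1}\tag{H1}
\cL u_0\le u_0^p.
\end{equation}
For $\beta<2$, all large multiples of a compactly supported function $\varphi$ satisfying \eqref{H0} satisfy \eqref{H1}, because $\cL\varphi<0$ wherever $\varphi$ vanishes. Large multiples also blow up, \cite{FP,ZS}.

We use the notation
$$
\tau=T-t,\qquad a=\frac\alpha{p-1},\qquad m=\frac\beta{p-1},\qquad\sigma=\frac\beta\alpha,\qquad c_*^{p-1}=\frac{\Gamma(ap)}{\Gamma(a)}.
$$
If the memory starts at $t=-\infty$, formula \eqref{duhamel} becomes
\begin{equation}\label{ancient}
u=\cG u^p,\qquad \cG f(t)=\int_{-\infty}^tY_{t-t'}*f(t')\,dt'.
\end{equation}
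It has the flat solution $c_*\tau^{-a}$. By a \emph{profile} we mean a bounded, nonnegative, radially nonincreasing and nonconstant function $F$ such that $\tau^{-a}F(x\tau^{-1/\sigma})$ solves \eqref{ancient} and, if $\beta<2$, is nondecreasing in time.

\medskip

{\sc Previous results on blow-up}

For the heat equation, $\alpha=1$, $\beta=2$, the question of when solutions blow up goes back to Fujita \cite{Fu}. The question of how they do so has a precise answer in the subcritical range. Giga and Kohn \cite{GK1,GK2} proved that $\tau^au$ tends to a constant on parabolas around a blow-up point. On a slightly larger scale one has
\begin{equation}\label{classical}
\tau^au\big(z\sqrt{\tau|\log\tau|},t\big)\longrightarrow c_*\Big(1+\frac{p-1}{4p}|z|^2\Big)^{-a}
\end{equation}
for radially decreasing solutions, and for an open set of data. See \cite{BK,FK,HV,MZ1,So}. This theory rests on a weighted energy and on the spectrum of a selfadjoint operator.

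With a fractional Laplacian and $\alpha=1$, blow-up rates were obtained in \cite{FP0}, and results of Giga--Kohn type for $\beta=1$ in \cite{DSWW}, under restrictions on $p$. For the different operator $(\partial_t-\Delta)^s$, Sire, Wei, Wu and Ye \cite{SWWY} recently found a monotonicity formula, and proved that bounded self-similar profiles are constant in the subcritical range.

For $\alpha<1$ the Fujita exponent of \eqref{problem} is $1+\beta/N$. This is due to Zhang and Sun \cite{ZS} for $\beta=2$, to Cort\'azar, Quir\'os and Wolanski \cite{CQW}, and to Ferreira and de Pablo \cite{FP}, who allow general kernels in space and time. Blow-up in bounded domains is studied in \cite{FLY,VZ}, and a localized source, which leads to a Volterra equation, in \cite{OR}. We know of no previous result giving the asymptotic shape of a blow-up solution to \eqref{problem}.

Our main result is the analogue of \eqref{classical}. Let $\digamma=\Gamma'/\Gamma$, $a_0=\beta/(2(p-1))$, and
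$$
\gamma_d=\frac{2^\beta\,\Gamma((d+\beta)/2)}{\Gamma(d/2)},\qquad K=\frac{2N}{\beta^2\gamma_N}\big(\digamma(a_0p+1)-\digamma(a_0+1)\big).
$$

\begin{teo}\label{main}
Assume \eqref{H0}, and also \eqref{H1} if $\beta<2$. Suppose that the solution to \eqref{problem} blows up at a finite time $T$. The following limits hold as $t\to T$, uniformly in $z\in\R^N$.
\begin{itemize}
\item[(i)] If $2\alpha>\beta$, there is $b=b(u_0)>0$ such that
$$
\tau^au(z\sqrt\tau,t)\longrightarrow c_*(1+b|z|^2)^{-a}.
$$
\item[(ii)] If $2\alpha=\beta$, then
$$
\tau^au\big(z\sqrt\tau\,|\log\tau|^{1/\beta},t\big)\longrightarrow c_*\big(1+K^{2/\beta}|z|^2\big)^{-a}.
$$
\item[(iii)] There is $\alpha_0=\alpha_0(N,p,\beta)<\beta/2$ such that for $\alpha_0<\alpha<\beta/2$ there is exactly one profile $F_\alpha$, and
$$
\tau^au(z\tau^{\alpha/\beta},t)\longrightarrow F_\alpha(z).
$$
\end{itemize}
Moreover, $F_\alpha\big((\beta/2-\alpha)^{-1/\beta}z\big)$ converges uniformly to the limit in {\rm(ii)} as $\alpha\uparrow\beta/2$.
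\end{teo}

For $\beta=2$ we have $K=(p-1)/(4p)$. Thus (ii) continues \eqref{classical} along the whole line $2\alpha=\beta$. By (iii), a small amount of memory in the heat equation replaces $1/|\log\tau|$ by the constant $1-\alpha$. The logarithm disappears from the final profile as well.

\begin{cor}\label{final}
Let $\beta=2$ and $\alpha_0<\alpha<1$. There is $A=A(N,p,\alpha)>0$ such that every solution as above blows up only at the origin, has a limit $u(x,T)$ for $x\ne0$, and satisfies
$$
\lim_{x\to0}|x|^{2/(p-1)}u(x,T)=A.
$$
\end{cor}

The three cases come from one law. Let $\ve$ be the ratio between the diffusion length $\tau^{1/\sigma}$ and the width of the solution, raised to the power $\beta$. We show that near the line $2\alpha=\beta$ it evolves asymptotically as
\begin{equation}\label{logistic}
\frac{d\ve}{ds}=\Big(\frac\beta2-\alpha\Big)\ve-\frac{\ve^2}K,\qquad s=-\log\tau.
\end{equation}
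Reducing the problem to a quadratic equation for one mode is the idea of \cite{FK,HV}. We have no energy and no selfadjoint operator, so we obtain the reduction in another way. The derivative of $u$ with respect to $|x|^2$ solves the linearized equation in dimension $N+2$, while $u_t$ solves it in dimension $N$. Comparing the two, in the spirit of Friedman and McLeod \cite{FM}, yields a Liouville theorem. Evaluating the equations for $u$ and for that derivative at $x=0$ yields \eqref{logistic}.

The number $\alpha_0$ comes from a compactness argument and is not explicit. We do not know whether uniqueness and convergence persist for smaller $\alpha$, nor whether \eqref{H1} can be removed. Nonradial solutions are not treated.

\medskip

{\sc Organization of the paper}

Sections \ref{sec-pair} and \ref{sec-basic} collect the properties of the kernels and of the solutions. Section \ref{sec-flat} contains the Liouville theorem, and shows that solutions become almost flat on the diffusive scale. In Section \ref{sec-profile} we find the profile and the law \eqref{logistic}, which give (i) and (ii). Uniqueness, and with it (iii), is proved in Section \ref{sec-unique}. Appendix \ref{app} deals with solutions that do not depend on $x$.

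The constants $c,C>0$ may change from line to line and do not depend on the solution, unless otherwise stated. Error terms whose constant depends on the solution are written $O_u(\cdot)$.

\section{The fundamental pair on radial functions}\label{sec-pair}

\subsection{The Green operator}
Let $G_\theta$ be the heat kernel of $\cL$. Let $\Psi(\cdot,\theta)$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-\theta\lambda^\alpha}$, and let $P_\theta$ be convolution in $(x,t)$ with $G_\theta(x)\Psi(t,\theta)$. The subordination formula \cite[Section 2.4]{FP} says that $\cG=\int_0^\infty P_\theta\,d\theta$. We add a subscript $d$ when the space dimension is not $N$.

The kernel $Y_t$ is positive and radially nonincreasing, and $\Gamma(\alpha)t^{1-\alpha}Y_t$ is the density of $t^{1/\sigma}X$. Here $X=\vartheta^{1/\beta}X_0$, the vector $X_0$ has density $G_1$, and $\vartheta>0$ is an independent variable with moments of all orders. The law of $\vartheta$ and its moments depend continuously on $\alpha\in(0,1]$, and $\vartheta=1$ for $\alpha=1$. We shall use the following consequences.
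\begin{itemize}
\item The density of $X$ and the kernel of $\int_0^\infty e^{-\theta}P_\theta\,d\theta$ depend continuously on $\alpha\in(0,1]$ in $L^1$.
\item $\E|X|^k<\infty$ for $0<k<\beta$, and for all $k>0$ if $\beta=2$.
\item For $0<\lambda\le1$, the derivatives of order at most four of the density of $\lambda X$ have norm at most $C\lambda^\beta$ in $L^1(|x|>1)$. This follows from $|\nabla^jG_\theta(x)|\le C\theta|x|^{-d-\beta-j}$.
\end{itemize}

\subsection{Changing the dimension}
We regard a radial function as a function of $\xi=|x|^2$, so that it makes sense in every dimension, and we put $D=-\partial_\xi$. For the Gaussian semigroup,
\begin{equation}\label{shift}
De^{\ell\Delta_d}=e^{\ell\Delta_{d+2}}D,\qquad e^{\ell\Delta_d}-e^{\ell\Delta_{d+2}}=4\ell\,e^{\ell\Delta_{d+2}}D.
\end{equation}
The first is the Hecke--Bochner identity. The second holds because the squared length of two additional Gaussian coordinates is exponential with mean $4\ell$.

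Since $G_\theta$ is a mixture of Gaussians, there is a positive measure $\mathfrak m$ on $(0,\infty)^2$, independent of $d$, such that
\begin{equation}\label{mixture}
\cG_df(t)=\iint e^{\ell\Delta_d}f(t-l)\,\mathfrak m(d\ell,dl).
\end{equation}
It is homogeneous under $(\ell,l)\mapsto(\lambda^{2/\sigma}\ell,\lambda l)$. In particular $D\cG_d=\cG_{d+2}D$, and similarly for $P_\theta$, $Z_t$ and $\cL$.

At $\xi=0$ we have $\cL_de^{-k\xi}=\gamma_dk^{\beta/2}$. Hence
\begin{equation}\label{Lorigin}
\cL_d(1+\xi)^{-k}\big|_{\xi=0}=\gamma_d\frac{\Gamma(k+\beta/2)}{\Gamma(k)},\qquad k>0.
\end{equation}
The numbers $\cL_Nf(0)$ and $\cL_{N+2}Df(0)$ are bounded by $C(\|f\|_\infty+\|f\|_{C^2[0,1]})$; for the second one, integrate by parts in $\xi>1$. They are continuous with respect to bounded convergence together with convergence in $C^2_{loc}[0,\infty)$.

Finally, if $f\ge0$ is nonincreasing, Taylor's formula gives Glaeser's inequality $(Df)^2\le2f\|D^2f\|_\infty$. It implies, for every $\delta>0$ and $0\le f\le 2$,
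\begin{equation}\label{glaeser}
|D^2f^p|\le pf^{p-1}|D^2f|+\delta\|D^2f\|_\infty+C_\delta\|Df\|_\infty^2.
\end{equation}
It also gives $|D^2f^p|\le Cf^{p-1}\|D^2f\|_\infty$, for any bounded $f$ of this kind.

\subsection{Similarity variables}
Put $s=-\log\tau$, $y=x\tau^{-1/\sigma}$ and $W=\tau^au/c_*$. Then \eqref{ancient} reads
\begin{equation}\label{eqW}
W(y,s)=\int_0^\infty q(h)\,\E\,W^p\big(e^{-h/\sigma}y+(1-e^{-h})^{1/\sigma}X,\,s-h\big)\,dh,
\end{equation}
where
$$
q(h)=\frac{c_*^{p-1}}{\Gamma(\alpha)}(1-e^{-h})^{\alpha-1}e^{-ah},\qquad\widehat q(\lambda)=\int_0^\infty e^{-\lambda h}q(h)\,dh=c_*^{p-1}\frac{\Gamma(a+\lambda)}{\Gamma(ap+\lambda)}.
$$
Both $q$ and $q_1(h)=pe^{-h}q(h)$ are probability densities. The mean of $q_1$ is $\mu=\digamma(ap+1)-\digamma(a+1)$. We write $\star$ for convolution in $s$.

\begin{lema}\label{lem-q}
\begin{itemize}
\item[(a)] A continuous solution to $f=q_1\star f$ on $\R$ that is nonnegative or bounded is constant.
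\item[(b)] If $f$ is locally bounded, $0\le f\le pq\star f$, and $f=O(e^{\lambda s})$ as $s\to-\infty$ for some $\lambda>1$, then $f=0$.
\item[(c)] The operator $1-pq\star{}$ is invertible on $L^\infty(\R)$. Its inverse is convolution with a measure $k$ of total mass $1/(1-p)$ such that $\int e^{\nu_0|s|}\,d|k|\le C$. The constants $C$ and $\nu_0\in(0,a)$ are locally uniform in $\alpha\in(0,1]$.
\end{itemize}
\end{lema}

\begin{proof}
Part (a) is the Choquet--Deny theorem \cite{CD}, since $\lambda=1$ is the only real root of $p\widehat q(\lambda)=1$. Part (b) follows from $p\widehat q(\lambda)<1$. As $q$ is strictly decreasing, $\operatorname{Im}\widehat q\neq0$ on the imaginary axis except at $0$, where $p\widehat q=p$. So $1-p\widehat q$ has no zeros in a strip around that axis, and (c) is Wiener's lemma \cite{GLS}.
\end{proof}

\section{Basic theory}\label{sec-basic}

For functions $v,f$ bounded in $t\le t_0$, we write $\cH v=f$ to mean that
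$$
v=P_\theta v+\int_0^\theta P_{\theta'}f\,d\theta'\qquad\text{for all }\theta>0.
$$
If a solution to \eqref{problem} is extended by $u_0$ for $t<0$, then $\cH u=u^p+e$, where $e=(\cL u_0-u_0^p)1_{t<0}$ is bounded.

Picard iteration in \eqref{duhamel} shows that $u$ is radially nonincreasing. Under \eqref{H1} it is also nondecreasing in time. Indeed, $u(t)-u(t-h)$ solves a linear Volterra equation with nonnegative kernel and with source $(u_0^p-\cL u_0)1_{0<t<h}\ge0$. A nonnegative function with both properties will be called \emph{monotone}.

We say that $u$ is \emph{admissible} if it is either a solution as in Theorem \ref{main}, or the self-similar solution given by a profile, with $T=1$.

\begin{lema}\label{lem-reg}
Let $u$ be admissible, or a bounded, nonnegative, radially nonincreasing solution to $\cH u=u^p$ in $t\le t_0$. Then $Du$ and $D^2u$ are continuous, and bounded for $t\le t_0<T$. In the second case the bounds depend only on $\sup u$.
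\end{lema}

\begin{proof}
The Picard iterates of \eqref{duhamel} are radially nonincreasing and lie below $u$. By Glaeser's inequality,
$$
\|D^ju^{(n+1)}\|_\infty\le C+CI^\alpha\|D^ju^{(n)}\|_\infty,\qquad j=1,2,
$$
with $C$ depending on $u$. This gives the bounds for \eqref{problem}.

If $\cH u=u^p$, iterate instead the map $v\mapsto P_\theta u+\int_0^\theta P_{\theta'}v^p\,d\theta'$, starting from $0$. For small $\theta$ it is a contraction on $0\le v\le u$, and $P_\theta u$ is smooth in $x$. We get $\|D^ju^{(n+1)}\|_\infty\le C_\theta+C\theta\|D^ju^{(n)}\|_\infty$. In both cases, continuity follows from the linear equations satisfied by the derivatives.
\end{proof}

Let $u$ be admissible. Then $Du>0$ for $t>0$. Fix a time $s_0$, and keep $D$ for the derivative with respect to the original variable $\xi$. Differentiating Duhamel's formula we get, for $s>s_0$ and $j=0,1,2$,
\begin{equation}\label{eqDW}
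\begin{aligned}
D^jW(x,s)={}&\int_0^{s-s_0}q(h)\,\E\,[D^jW^p]\big(x+(\tau e^h-\tau)^{1/\sigma}X,\,s-h\big)\,dh\\
&+O_u(e^{-as}),
\end{aligned}
\end{equation}
with $X$ in dimension $N+2j$. The error is nonnegative for $j=0,1$.

We also need the equations at $x=0$. Apply $I^\alpha$ to the equations for $u$ and $Du$; to justify this, convolve first with $G_\theta$ and let $\theta\to0$. With all functions evaluated at $x=0$, and convolutions restricted to times larger than $s_0$, we obtain
\begin{align}
W&=q\star\big[W^p-c_*^{1-p}\tau^\alpha\cL_NW\big]+O_u(e^{-as}),\label{origin0}\\
DW&=pq\star[J\,DW]+O_u(e^{-as}),\qquad J=W^{p-1}-\frac{\tau^\alpha\cL_{N+2}DW}{pc_*^{p-1}DW}.\label{origin1}
\end{align}
For bounded, nonconstant, radially nonincreasing solutions to \eqref{eqW} on the whole line $s\in\R$, these formulas hold with $s_0=-\infty$ and no error.

\begin{lema}\label{lem-comp}
Let $\alpha_n\to\alpha\in(0,1]$. Suppose that $0\le v_n\le C$ and $\cH_nv_n=v_n^p+e_n$ in $t\le0$, with $\|e_n\|_\infty\to0$. Then the $v_n$ are uniformly equicontinuous, and a subsequence converges locally uniformly to a solution to $\cH v=v^p$. If $v$ is monotone, then $v=\cG v^p$.
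\end{lema}

\begin{proof}
We have $v_n=\int_0^\infty e^{-\theta}P_\theta(v_n+v_n^p+e_n)\,d\theta$, and the kernels of these operators form a precompact set in $L^1$. This gives the first two assertions. If $v$ is monotone, then $P_\theta v\to\inf v$ as $\theta\to\infty$, so $v=\inf v+\cG v^p$. Since $\cG1=\infty$, the infimum is zero.
\end{proof}

\section{A Liouville theorem and flatness}\label{sec-flat}

We rely on two known results, both valid in our range of $p$.
\begin{itemize}
\item[(L1)] The equation $U=\int_0^\infty G_\theta*U^p\,d\theta$ has no bounded positive solution. This is proved in \cite{Li} for $N>\beta$. For $N\le\beta$ the integral diverges.
\item[(L2)] Every positive classical solution to $v_t-\Delta v=v^p$ in $\R^N\times(-\infty,0)$ equals $((p-1)(T-t))^{-1/(p-1)}$ for some $T\ge0$. This combines \cite{Q}, \cite{PQS} and \cite{MZ2}.
\end{itemize}
The next theorem is the counterpart of (L2) for monotone solutions with memory.

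\begin{teo}\label{liouville}
Let $\beta\le2\alpha<2$. Every bounded monotone solution $v\not\equiv0$ to $\cH v=v^p$ in $t\le0$ equals $c_*(T-t)^{-a}$ for some $T>0$.
\end{teo}

\begin{proof}
\step1 \emph{The rate.} By Lemma \ref{lem-comp}, the monotone solutions in $t\le0$ with $v(0,0)=1$ form a compact family. None of them has $v(0,-1)=1$. Otherwise $\cG[v^p-v^p(\cdot,\cdot-1)]$ would vanish at $(0,0)$, so $v$ would be stationary, against (L1). By compactness and equicontinuity, all of them satisfy
\begin{equation}\label{doubling}
v(0,-1)\le1-c,\qquad v(x,t)\ge\tfrac12\quad\text{for }|x|\le c,\ -c\le t\le0.
\end{equation}

Continue $v$ to its maximal existence time $T$, which preserves monotonicity. Rescaling \eqref{doubling} at each time, we see that the time that $M(t)=v(0,t)$ takes to double is comparable to $M^{-1/a}$. Hence $T<\infty$, and the corresponding function $W$ solves \eqref{eqW} with
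$$
W\le C\quad\text{everywhere},\qquad W\ge c\quad\text{for }|y|\le c,\qquad s\in\R.
$$
If $v$ does not depend on $x$, Lemma \ref{lem-ode} gives $W\equiv1$. It remains to prove that $\psi=Dv$ vanishes.

\step2 \emph{For each $\eta>0$ there is $R$ such that $W\le1+\eta$ for $|y|\ge R$.} If not, some limit of time translates of $W$ satisfies $W(\infty,0)\ge1+\eta$. The corresponding function $v(\infty,t)$ is a monotone solution, independent of $x$ and finite for $t<T$. By Step 1 it equals $c_*(T'-t)^{-a}$ with $T'\ge T$, a contradiction.

\step3 \emph{A supersolution.} From now on $\tau\ge2$ and $V=pv^{p-1}$. By convexity, $\Phi_0=v(\cdot,t+1)-v(\cdot,t)$ satisfies $\Phi_0\ge\cG[V\Phi_0]$. So does its radially nonincreasing minorant $\Phi(\xi,t)=\inf_{\xi'\le\xi}\Phi_0(\xi',t)$, because $\cG[V\Phi]$ is radially nonincreasing and lies below $\Phi_0$.

In the formula $\Phi_0=\cG[v^p(\cdot,\cdot+1)-v^p]$, keep only the region $|x'|\le c\tau^{1/\sigma}$, $2\tau\le\tau'\le L\tau$. For $|y|\le R$, the kernel is at least $c_{R,L}\,\tau^{\alpha-1-N/\sigma}$ there. The time integral telescopes, and by Step 1 it is at least $c\tau^{-ap}$ if $L$ is large. Therefore
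\begin{equation}\label{Philow}
\Phi\ge c_R\,\tau^{-a-1}\qquad\text{for }|y|\le R.
\end{equation}

\step4 \emph{The gain from two extra dimensions.} Let $\cT f=\cG_{N+2}[Vf]$, so that $\psi=\cT\psi$. Split $\cT=\cT_1+\cT_2$ as follows. The operator $\cT_1$ is the part of the integral \eqref{mixture} in which the point of evaluation $(y',\tau')$ and the parameter $\ell$ satisfy
$$
|y'|\le R,\qquad \ell\ge\delta\,\tau'^{\,2/\sigma}.
$$
Since $\Phi$ is radially nonincreasing, $D(V\Phi)\ge(p-1)(\Phi/v)V\psi$ as measures. In the region above, \eqref{Philow} gives $\ell\,\Phi/v\ge c\,\tau'^{\,2/\sigma-1}\ge c$, because $\sigma\le2$. The second identity in \eqref{shift} now yields
\begin{equation}\label{gain}
\Phi\ge\cG_N[V\Phi]\ge\cT\Phi+c_1\cT_1\psi,\qquad c_1=c_1(R,\delta)>0.
\end{equation}

We choose $R$ and $\delta$ so that $\cT_2$ is a contraction for the weight $\Omega=\tau^{-a-1}(L+|y|^k)$, where $0<k<\min\{1,\beta\}$. Note first that
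$$
\int_0^\infty q_1(h)\,\E\big|e^{-h/\sigma}y+(1-e^{-h})^{1/\sigma}X\big|^k\,dh\le\kappa_0(|y|^k+L)
$$
with $\kappa_0=p\widehat q(1+k/\sigma)<1$ and a suitable $L$. By Step 2, the part of $\cT_2\Omega$ with $|y'|>R$ is at most $(1+\eta)^{p-1}(1+LR^{-k})\kappa_0\Omega$. This factor is smaller than $1$ for $\eta$ small and $R$ large. The part with $|y'|\le R$ and $\ell<\delta\tau'^{\,2/\sigma}$ is an arbitrarily small multiple of $\tau^{-a-1}$ if $\delta$ is small, by homogeneity and dominated convergence. Hence $\cT_2\Omega\le\kappa_1\Omega$ with $\kappa_1<1$.

By Lemma \ref{lem-reg} and scaling, $\psi\le C\tau^{-a-2/\sigma}\le C\Omega$. Therefore $\psi=\sum_{j\ge0}\cT_2^j\cT_1\psi$. It follows that any nonnegative function satisfying $\Phi\ge\cT\Phi+c_1\cT_1\psi$ is at least $c_1\psi$. But then $\Phi-c_1\psi$ is another such function. By induction $\Phi\ge jc_1\psi$ for all $j$, so $\psi=0$ for $\tau\ge2$. By scaling, $\psi\equiv0$.
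\end{proof}

We call an admissible solution \emph{$\eta$-flat} if, for all large $s$,
$$
W\le1+\eta\quad\text{everywhere},\qquad W\ge1-\eta\quad\text{for }|y|\le1/\eta.
$$

\begin{prop}\label{prop-flat}
Given $\eta>0$, there is $\delta=\delta(\eta,N,p,\beta)>0$ such that every admissible solution is $\eta$-flat if $2<\sigma<2+\delta$. If $\sigma\le2$, every admissible solution is $\eta$-flat for all $\eta>0$.
\end{prop}

\begin{proof}
Let $t_j$ be the first time at which $u(0,t)=2^j$, and put
$$
v_j(x,t)=2^{-j}u\big(2^{-j/m}x,\,t_j+2^{-j/a}t\big).
$$
Then $v_j\le1=v_j(0,0)$ in $t\le0$, and $\cH v_j=v_j^p+e_j$ with $\|e_j\|_\infty\to0$.

Take either a fixed solution with $\sigma\le2$ and any sequence $j_n\to\infty$, or solutions $u_n$ with $\sigma_n\downarrow2$ and sufficiently large $j_n$. Apply Lemma \ref{lem-comp}, followed by Theorem \ref{liouville} if $\beta<2$ and by (L2) if $\beta=2$. The rescaled solutions converge locally uniformly to $c_*(\tau_0-t)^{-a}$, where $\tau_0=c_*^{1/a}$.

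Thus, for all large $j$, the function $v_j$ is as close as we wish to this flat solution on any given compact set, provided that $\sigma\le2$ or $\delta$ is small. In particular $2^{j/a}(t_j-t_{j-1})$ is close to $\tau_0(2^{1/a}-1)$. Summing a geometric series, $2^{j/a}(T-t_j)$ is close to $\tau_0$. Hence $W$ is close to $1$ for $t_{j-1}\le t\le t_j$ and $|y|\le1/\eta$. The upper bound for all $y$ follows from radial monotonicity.
\end{proof}

\section{The profile and its width}\label{sec-profile}

In this section $u$ is an $\eta$-flat admissible solution, $\eta$ is small, and $\sigma\le2+\eta$. We write $o(1)$ for any quantity whose modulus has an upper limit, as $s\to\infty$, that tends to zero with $\eta$, uniformly in $u$ and $\alpha$. If $\sigma\le2$, Proposition \ref{prop-flat} shows that such a quantity tends to zero as $s\to\infty$. Define
$$
B(s)=\frac1aDW(0,s),\qquad\ve(s)=\tau^\alpha B(s)^{\beta/2}.
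$$

\begin{prop}\label{prop-shape}
For large $s$ we have $\|D^jW(s)\|_\infty\le CB(s)^j$, $j=1,2$. Moreover,
$$
\ve(s)=o(1),\qquad B(s+h)=(1+o(1))e^hB(s)\quad\text{for }|h|\le1.
$$
As a function of $\zeta=B(s)\xi$, the solution satisfies $W=(1+\zeta)^{-a}+o(1)$, both in $L^\infty(0,\infty)$ and in $C^2_{loc}[0,\infty)$.
\end{prop}

\begin{proof}
Let the flatness inequalities hold for $s\ge s_0$. Let $\nu\in(0,1/4)$ be a small number, to be fixed in Step 4 independently of $\eta$. Put
$$
\Lambda(s)=\max_{s_0\le s'\le s}e^{(1-\nu)(s-s')}\|DW(s')\|_\infty.
$$
Call $s$ a \emph{record time} if $\Lambda(s)=\|DW(s)\|_\infty$. Record times form a closed set.

\step1 \emph{There are arbitrarily large record times.} Let $n(s)=\min_{|y|\le R}DW>0$, and let $\pi_R(h)$ be the probability that $(1-e^{-h})^{1/\sigma}|X|\le R(1-e^{-h/\sigma})$. For $R\le1/\eta$, equation \eqref{eqDW} gives
$$
n(s)\ge p(1-\eta)^{p-1}\int_0^Hq(h)\pi_R(h)\,n(s-h)\,dh,\qquad s\ge s_0+H.
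$$
We have $\pi_R\to1$ as $R\to\infty$, and $p\widehat q(1-\nu/2)>1$. So $e^{(1-\nu/2)s}$ is a strict subsolution if $R$ and $H$ are large and $\eta$ is small. By comparison, $n(s)\ge c_ue^{(1-\nu/2)s}$ with $c_u>0$. Thus $e^{-(1-\nu)s}\Lambda(s)\to\infty$, which proves the claim.

\step2 \emph{Second derivatives.} Let $Q=\|D^2W\|_\infty/\Lambda^2$. By \eqref{eqDW} and \eqref{glaeser},
$$
Q(s)\le\int_0^{s-s_0}q(h)e^{-3h/2}\Big[\big(p(1+\eta)^{p-1}+\delta\big)Q(s-h)+C_\delta\Big]dh+O_u(e^{-as}).
$$
Since $p\widehat q(3/2)<1$, we conclude that
\begin{equation}\label{second}
\|D^2W(s)\|_\infty\le C\Lambda(s)^2\qquad\text{for large }s,
\end{equation}
with $C$ independent of $\nu$. Gronwall's inequality in \eqref{eqDW} also gives $\Lambda(s+h)\le C_h\Lambda(s)$ for $h>0$ and $s$ large.

\step3 \emph{At record times $\tau^{2/\sigma}\Lambda=o(1)$.} By \eqref{second}, at a large record time $W$ drops by a fixed amount $c$ on some $\xi$-interval of length $C/\Lambda$. If $\tau^{2/\sigma}\Lambda$ is not small, this is an interval of bounded length in $|y|^2$. Either it lies in $|y|\le1/\eta$, or its length in the variable $|y|$ is $O(\eta)$. The first case contradicts flatness. The second contradicts the uniform equicontinuity in $y$ given by Lemma \ref{lem-comp}.

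\step4 \emph{The limit at record times.} Take a sequence of solutions with $\eta_n\to0$ and $\alpha_n$ convergent, and record times $s_n$. We may take $s_n$ so large that the terms $O_u$, and the contribution of any prescribed initial interval of time, are negligible. Put
$$
W_n(\zeta,s)=W\big(a\zeta/\Lambda(s_n),\,s_n+s\big).
$$
Then $|D^jW_n|\le Ce^{j(1-\nu)s}$ for $s\le0$ and $j=1,2$, and these derivatives are bounded on bounded intervals of $s>0$.

By Step 3, the random displacement in \eqref{eqDW} tends to zero in the new space variable. Hence $W_n-q\star W_n^p\to0$ locally uniformly, and $W_n$ is equicontinuous also in $s$. Along a subsequence, $W_n$ and $DW_n$ converge locally uniformly. The limit satisfies
$$
W_\infty=q\star W_\infty^p,\qquad W_\infty\le1=W_\infty(0,s),\qquad DW_\infty(0,\cdot)=pq\star DW_\infty(0,\cdot).
$$
By Lemma \ref{lem-q}(a), $DW_\infty(0,s)=a\lambda e^s$ with $0\le\lambda\le1$. The function $(1+\lambda\zeta e^s)^{-a}$ solves the same equation as $W_\infty$. By Taylor's formula, the two differ by $O(\zeta^2e^{2(1-\nu)s})$ as $s\to-\infty$. Lemma \ref{lem-q}(b) gives
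\begin{equation}\label{Winfty}
W_\infty(\zeta,s)=(1+\lambda\zeta e^s)^{-a}.
\end{equation}

Second derivatives converge too. Let $\Theta(\zeta,s)$ be the upper limit of $|D^2W_n-D^2W_\infty|$ over all sequences of points converging to $(\zeta,s)$. By \eqref{eqDW} and Fatou's lemma, $\Theta\le pq\star\Theta$. So $\Theta=0$, again by Lemma \ref{lem-q}(b).

We claim that $\lambda=1$. Since $s_n$ is a record time, there are points $\zeta_n$ with $DW_n(\zeta_n,0)\to a$. If they are bounded, \eqref{Winfty} forces $\lambda=1$. Suppose then that $\zeta_n\to\infty$. For fixed $h>0$, the point at which \eqref{eqDW} evaluates $W_n(\cdot,-h)$ tends to infinity in probability. Put $\bar\Lambda=ae^{-(1-\nu)h}$, which bounds $DW_n(\cdot,-h)$. At such a point there are two possibilities.
\begin{itemize}
\item We have $DW_n\le\bar\Lambda/2$.
\item By \eqref{second}, $DW_n\ge\bar\Lambda/4$ on an interval of length $c/\bar\Lambda$ to the left of the point. Then $W_n\le1+\eta_n-c/4$ at the point.
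\end{itemize}
In both cases $W_n^{p-1}DW_n\le(1-c_0)\bar\Lambda$, where $c_0>0$ does not depend on $\nu$. Inserting this in \eqref{eqDW} we get $1\le(1-c_0)\,p\widehat q(1-\nu)$. We fix $\nu$ so small that this is false. The claim follows.

\step5 \emph{Conclusion.} By Step 4, at a large record time $s'$ we have
$$
DW(0,s'+1)=(e+o(1))\Lambda(s')>e^{1-\nu}\Lambda(s').
$$
So $(s',s'+1]$ contains another record time. Every large $s$ is therefore within distance $1$ of a record time, and the assertions follow from Steps 2 to 4. The convergence is uniform in $\zeta\ge0$ because $W$ is nonincreasing in $\zeta$ and the limit vanishes at infinity.
\end{proof}

\begin{prop}\label{prop-law}
There is a locally absolutely continuous function $\cB(s)=(1+o(1))\tau B(s)$ with the following properties. If $\sigma<2$, then $(\log\cB)'$ is integrable at infinity. If $|\sigma-2|\le\eta$, then
$$
(\log\cB)'=-\Big(\frac2{\beta K}+o(1)\Big)\ve.
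$$
\end{prop}

\begin{proof}
Put $b=\tau B$. By Proposition \ref{prop-shape}, $\log b$ varies by $o(1)$ on intervals of unit length, and $J=1+o(1)$. Equation \eqref{origin1} reads
$$
b=q_1\star(Jb)+O_u(e^{-(a+1)s}).
$$
Define
$$
\cB(s)=\frac1\mu\int_0^{s-s_0}\Big(\int_h^\infty q_1\Big)(Jb)(s-h)\,dh.
$$
Then $\cB=(1+o(1))b$ and $\mu\cB'=Jb-q_1\star(Jb)$. Consequently
\begin{equation}\label{Bprime}
\mu(\log\cB)'=(1+o(1))(J-1)+O_u(e^{-as}).
\end{equation}

To compute $J-1$ we need $\omega(s)=W(0,s)-1$, which we extend by zero for $s<s_0$. By \eqref{origin0},
\begin{equation}\label{omega}
(1-pq\star{})\,\omega=q\star\big[O(\omega^2)-c_*^{1-p}\tau^\alpha\cL_NW(0)\big]+O_u(e^{-as}),\qquad s>s_0.
\end{equation}
Proposition \ref{prop-shape} gives $|\tau^\alpha\cL_NW(0)|\le C\ve$ for large $s$. We apply Lemma \ref{lem-q}(c) in the norm $\sup_{s'}e^{-\nu_0|s-s'|}|\omega(s')|$. The quadratic term can be absorbed because $|\omega|\le\eta$, and we obtain
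$$
|\omega(s)|\le C\sup_{s'\ge s_0}e^{-\nu_0|s-s'|}\ve(s')+O_u(e^{-\nu_0s}).
$$

If $\sigma<2$, then $\ve=e^{-(\alpha-\beta/2)s}b^{\beta/2}$ decays exponentially. So do $\omega$ and $J-1$, and the first assertion follows from \eqref{Bprime}.

If $|\sigma-2|\le\eta$, then $\log\ve$ varies by $o(1)$ on intervals of unit length. Hence $|\omega|\le C\ve$ for large $s$, and all the exponential errors are $o(1)\ve$. When $\sigma=2$ we have $\Gamma(a+\beta/2)/\Gamma(a)=c_*^{p-1}$ and $\Gamma(a+1+\beta/2)/\Gamma(a+1)=pc_*^{p-1}$. So Proposition \ref{prop-shape} and \eqref{Lorigin} give, at $x=0$,
\begin{equation}\label{twoL}
\frac{\tau^\alpha\cL_NW}{c_*^{p-1}}=(\gamma_N+o(1))\ve,\qquad\frac{\tau^\alpha\cL_{N+2}DW}{pc_*^{p-1}DW}=(\gamma_{N+2}+o(1))\ve.
\end{equation}
By \eqref{omega} and Lemma \ref{lem-q}(c), $(p-1)\omega=(\gamma_N+o(1))\ve$. Therefore
$$
J-1=(\gamma_N-\gamma_{N+2}+o(1))\ve=-\Big(\frac{\beta\gamma_N}N+o(1)\Big)\ve.
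$$
Substituting in \eqref{Bprime} and recalling the definition of $K$, we finish.
\end{proof}

For $|\sigma-2|\le\eta$, the function $E=\tau^{\alpha-\beta/2}\cB^{\beta/2}=(1+o(1))\ve$ thus satisfies
\begin{equation}\label{law}
\Big(\frac1E\Big)'=-\Big(\frac\beta2-\alpha\Big)\frac1E+\frac{1+o(1)}K.
\end{equation}
This is the precise form of \eqref{logistic}.

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(ii)}]
Here $\sigma\le2$, so every $o(1)$ tends to zero as $s\to\infty$. If $\sigma<2$, Proposition \ref{prop-law} shows that $\tau B$ has a finite positive limit $b$. If $\sigma=2$, equation \eqref{law} gives $s\,\ve(s)\to K$, that is, $s^{2/\beta}\tau B\to K^{2/\beta}$. In both cases the result follows from Proposition \ref{prop-shape}.
\end{proof}

\section{Uniqueness and convergence below the critical line}\label{sec-unique}

Let $\alpha<\beta/2$ be close to $\beta/2$, and put $\ve_0=K(\beta/2-\alpha)$. Denote by $\mathcal A_\alpha$ the set of all locally uniform limits of $W(y,s_n+s)$, where $s_n\to\infty$ and $W$ comes from an admissible solution. By Proposition \ref{prop-flat} and Lemma \ref{lem-comp}, every such sequence has a convergent subsequence. The limits solve \eqref{eqW} for all $s\in\R$.

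In this section the space variables are $z=\ve_0^{1/\beta}y$ and $\zeta=|z|^2$, and both $D$ and $\cL$ refer to them. The symbol $o(1)$ now refers to $\alpha\uparrow\beta/2$. By \eqref{law}, $\limsup_{s\to\infty}|\ve/\ve_0-1|=o(1)$. Proposition \ref{prop-shape} then gives, uniformly in $W\in\mathcal A_\alpha$ and $s\in\R$,
\begin{equation}\label{close}
|DW|+|D^2W|\le C,\qquad W=\overline W+o(1)\ \text{ in }L^\infty\text{ and in }C^2_{loc},
\end{equation}
where $\overline W=(1+\zeta)^{-a_0}$. Equation \eqref{eqW} takes the form
$$
W(s)=\int_0^\infty q(h)E_h[W^p(s-h)]\,dh,\qquad E_hf(z)=\E f(e^{-h/\sigma}z+\lambda_hX),
$$
with $0<\lambda_h\le\ve_0^{1/\beta}$.

\begin{teo}\label{unique}
If $\alpha$ is close enough to $\beta/2$, then $\mathcal A_\alpha$ has only one element.
\end{teo}

\begin{proof}
Suppose that there are two different elements $W,\widetilde W\in\mathcal A_\alpha$ for each $\alpha$ in a sequence increasing to $\beta/2$. Put $\Delta=\|\widetilde W-W\|_\infty=o(1)$, the norm being taken in space and time, and let $\phi=(\widetilde W-W)/\Delta$. Then
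\begin{equation}\label{eqphi}
\phi(s)=\int_0^\infty q(h)E_h[(V\phi)(s-h)]\,dh,\qquad V=p\int_0^1(W+\theta\Delta\phi)^{p-1}d\theta.
\end{equation}

\step1 \emph{Derivative bounds.} For large $|z|$, keep in the equation for $W$ only those $h$ with $e^{-h/\sigma}|z|\le1$. This gives $W\ge c(1+\zeta)^{-m/2}$, and the same holds for $\widetilde W$. With \eqref{close} we deduce
$$
V\le p+o(1),\qquad|D^jV|\le C(1+\zeta)^{jm/2},\quad j=1,2.
$$

Next, let $f$ be bounded, radial, and of class $C^2$ in $\zeta$. Let $r=\ve_0^{1/(2\beta)}$. We claim that
\begin{equation}\label{local}
\begin{aligned}
&\Big|e^{4h/\sigma}D^2E_hf(z)-\E\big[1_{|\lambda_hX|\le r}\,(D^2f)(e^{-h/\sigma}z+\lambda_hX)\big]\Big|\\
&\qquad\le o(1)\big(\|f\|_\infty+\|f\|_{C^2[0,\,9(1+|z|)^2]}\big),
\end{aligned}
\end{equation}
where the $X$ in the expectation is in dimension $N+4$. To see this, write $f=\chi f+(1-\chi)f$, where the cutoff $\chi$ equals $1$ in the ball of radius $2(1+|z|)$ and is supported in the ball of radius $3(1+|z|)$. For $\chi f$ use \eqref{shift}, and the fact that $|\lambda_hX|>r$ has probability $o(1)$. For $(1-\chi)f$ put the derivatives on the density of $\lambda_hX$. This contributes at most $C\ve_0\|f\|_\infty$.

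Let $S=\sup(1+\zeta)^{-m}|D^2\phi|$, which is finite. Interpolation on intervals of length $\delta(1+\zeta)^{-m/2}$ gives $|D\phi|\le(C\delta S+C_\delta)(1+\zeta)^{m/2}$. Hence
$$
|D^2(V\phi)|\le\big((p+o(1)+C\delta)S+C_\delta\big)(1+\zeta)^m.
$$
Insert this and \eqref{local} in \eqref{eqphi}. Since $p\widehat q(4/\sigma)$ tends to $p\widehat q(2)<1$, we get $S\le C$.

\step2 \emph{The limit.} Translate in time by an arbitrary sequence. As in Step 4 of Proposition \ref{prop-shape}, a subsequence of $\phi$, together with $D\phi$, converges locally uniformly. The limit is a bounded solution to
$$
\phi_\infty(\zeta,s)=\int_0^\infty pq(h)\,(\overline W^{p-1}\phi_\infty)(\zeta e^{-h},s-h)\,dh,
$$
where $q$ now corresponds to $\alpha=\beta/2$. One solution is $\zeta\overline W'(\zeta)$, because $\overline W(k\zeta)$ solves the limit nonlinear equation for every $k>0$.

By Lemma \ref{lem-q}(c), $\phi_\infty(0,s)=0$. By Lemma \ref{lem-q}(a), $D\phi_\infty(0,s)$ is a constant, which we call $a_0\lambda$. The difference $\phi_\infty-\lambda\zeta\overline W'$ is then bounded by $C\zeta^2$, and it vanishes because $p\widehat q(2)<1$. So
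\begin{equation}\label{philimit}
\phi_\infty=\lambda\,\zeta\overline W'(\zeta),\qquad\lambda\text{ constant}.
\end{equation}

The convergence holds in $C^2_{loc}$. Indeed, define $\Theta$ as the upper limit of $|D^2\phi-D^2\phi_\infty|$, as before. By \eqref{local} and \eqref{close},
$$
\Theta(\zeta,s)\le\int_0^\infty pq(h)e^{-2h}\,\Theta(\zeta e^{-h},s-h)\,dh.
$$
Since $\Theta\le C(1+\zeta)^m$, this forces $\Theta=0$.

Finally, \eqref{eqphi} and \eqref{close} show that $\phi\to0$ along any sequence of points with $\zeta\to\infty$. So the points where $|\phi|\ge1/2$ have bounded $\zeta$, and for some sequence of translations $\lambda\ne0$. Define
$$
\varrho(s)=\frac{D\widetilde W(0,s)}{DW(0,s)}.
$$
Then $(\varrho-1)/\Delta\to\lambda$ along each convergent sequence of translates. Passing to a subsequence, and exchanging $W$ and $\widetilde W$ if necessary, we may assume that
\begin{equation}\label{suprho}
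\sup\varrho\ge1+c\Delta.
\end{equation}

\step3 \emph{The next order.} In the present variables, \eqref{origin0} gives at $\zeta=0$
$$
\phi=q\star\big[V\phi-c_*^{1-p}\ve_0\cL_N\phi\big],\qquad V=p+o(1).
$$
By Lemma \ref{lem-q}(c) and Step 1, $|\phi(0,s)|\le C\ve_0$.

The function \eqref{philimit} is the derivative at $k=0$ of $\overline W((1+k\lambda)\zeta)$. The two quotients in \eqref{twoL} are homogeneous of degree $\beta/2$ under dilations of $\zeta$. Hence, along any convergent sequence of translates,
$$
\frac{(p-1)\phi(0,s)}{\ve_0}\longrightarrow\frac\beta2\lambda\gamma_N.
$$
For the same reason, the functions $J$ and $\widetilde J$ of \eqref{origin1} satisfy
\begin{equation}\label{deltaJ}
\frac{\widetilde J-J}{\ve_0\Delta}\longrightarrow\frac\beta2\lambda(\gamma_N-\gamma_{N+2})=-\frac{\beta^2\gamma_N}{2N}\lambda.
\end{equation}
This convergence is locally uniform in $s$, and the left-hand side is uniformly bounded. Also $J=1+o(1)$.

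Dividing equation \eqref{origin1} for $\widetilde W$ by $DW(0,s)$, we get
$$
\varrho(s)=\int_0^\infty\pi_s(h)\Big(\varrho\,\frac{\widetilde J}J\Big)(s-h)\,dh,\qquad\pi_s(h)=pq(h)e^{-2h/\sigma}\frac{(J\,DW)(0,s-h)}{DW(0,s)}.
$$
By \eqref{origin1} for $W$, each $\pi_s$ is a probability density. It converges to $q_1$ in $L^1$, uniformly in $s$.

Choose times $\bar s$ with $\varrho(\bar s)\ge\sup\varrho-o(1)\,\ve_0\Delta$, and translate by them. By \eqref{suprho}, the corresponding $\lambda$ is positive. Then \eqref{deltaJ} yields
$$
\varrho(\bar s)\le(\sup\varrho)\int_0^\infty\pi_{\bar s}(h)\frac{\widetilde J}J(\bar s-h)\,dh\le(1-c\,\ve_0\Delta)\sup\varrho.
$$
This contradicts the choice of $\bar s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
The set $\mathcal A_\alpha$ is nonempty, since there are admissible solutions, and it is invariant under translations in $s$. Its only element is therefore independent of $s$; call it $F_\alpha(y)/c_*$. By \eqref{close}, $F_\alpha$ is not constant, and it has the stated behaviour as $\alpha\uparrow\beta/2$. So $F_\alpha$ is a profile. Any profile gives an admissible solution whose only limit is itself, and hence coincides with $F_\alpha$.

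Every admissible solution satisfies $c_*W(\cdot,s)\to F_\alpha$ locally uniformly. By \eqref{eqW}, $F_\alpha(\infty)/c_*$ is $0$ or $1$, and by \eqref{close} it is $0$. Radial monotonicity then makes the convergence uniform.
\end{proof}

\begin{proof}[Proof of Corollary \ref{final}]
Here constants may depend on $u$. Put $\langle y\rangle=1+|y|$ and $w_k=\langle y\rangle^{-k}+e^{-ks/\sigma}$. Since $\beta=2$, the vector $X$ has moments of all orders, so
$$
\E\langle e^{-h/\sigma}y+(1-e^{-h})^{1/\sigma}X\rangle^{-k}\le C\langle e^{-h/\sigma}y\rangle^{-k}.
$$
Moreover $q(h)\le C(1+h^{\alpha-1})e^{-mh/\sigma}$. Hence the linear integral operator in \eqref{eqDW}, with $j=0$, maps $w_k$ below $Cw_{\min\{k,m\}}$ whenever $k\ne m$.

Fix $k\in(m/p,m)$. By Theorem \ref{main}(iii), for each $\delta>0$ we have $W^p\le\delta W+C_\delta\langle y\rangle^{-k}$ for large $s$. Absorbing the first term we get $W\le Cw_k$. Then $W^p\le Cw_{kp}$, and so $W\le Cw_m$. In the original variables,
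\begin{equation}\label{envelope}
u(x,t)\le C+C(|x|+\tau^{1/\sigma})^{-m}.
\end{equation}
So the origin is the only blow-up point.

The kernel $Y_l(x)$ decays faster than any power of $|x|l^{-1/\sigma}$. Therefore $Y_l(x-x')(|x'|+l^{1/\sigma})^{-mp}$ is integrable in $(x',l)\in\R^N\times(0,\infty)$ for each $x\ne0$. By \eqref{envelope} and dominated convergence, \eqref{duhamel} has a limit as $t\to T$ for $x\neq0$.

Now rescale that formula by $|x|$. The initial datum and the constant term in \eqref{envelope} contribute $O(|x|^m)$ to $|x|^mu(x,T)$. Using dominated convergence once more, we get
$$
|x|^mu(x,T)\longrightarrow\int_0^\infty\!\!\int_{\R^N}Y_l(e_1-x')\,l^{-ap}F_\alpha^p(x'l^{-1/\sigma})\,dx'\,dl.
$$
This is a finite positive number that does not depend on $u$.
\end{proof}

\appendix
\section{Solutions independent of $x$}\label{app}

The following argument uses a Lyapunov functional of a type that is classical for Volterra equations with monotone kernel; see \cite{GLS}.

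\begin{lema}\label{lem-ode}
Let $0<\alpha<1$. Suppose that $W=q\star W^p$ on $\R$, that $0<c\le W\le C$, and that $e^{as}W$ is nondecreasing. Then $W\equiv1$.
\end{lema}

\begin{proof}
The function $f=W^p$ is uniformly continuous, and its variation on intervals of unit length is bounded. Also $\int_0^\infty|q'(h)|\min\{h,1\}\,dh<\infty$. Writing $q(h)=\int_h^\infty|q'|$, we see that $q\star f$ is locally absolutely continuous, with
$$
(q\star f)'(s)=\int_0^\infty|q'(h)|\big(f(s)-f(s-h)\big)\,dh.
$$
The same holds for $f^2$. So the bounded function $\mathcal E=\frac1{p+1}W^{p+1}-\frac12\,q\star f^2$ satisfies
$$
\mathcal E'(s)=\frac12\int_0^\infty|q'(h)|\big(f(s)-f(s-h)\big)^2dh\ge0.
$$
Thus $\mathcal E'$ is integrable on $\R$. By Fatou's lemma, every limit of translates of $W$ towards $\pm\infty$ is a positive constant, and by the equation this constant is $1$. Hence $\mathcal E(-\infty)=\mathcal E(+\infty)$. It follows that $\mathcal E'\equiv0$, and $W\equiv1$.
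\end{proof}

\end{document}
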